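\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\title{Continuous images of Lindel\"of $D$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC a zero-dimensional Lindel\"of $D$-space with a zero-dimensional continuous image that is not a $D$-space. This answers a question of Alas, Tkachuk and Wilson. The map can be chosen one-to-one, or open and countable-to-one, but it cannot be both open and finite-to-one.
\end{abstract}

\maketitle

\section{Introduction}

A neighborhood assignment on a space $Y$ is a function $N$ that gives to each $y\in Y$ an open set $N(y)$ containing $y$. We write $N[D]=\bigcup_{d\in D}N(d)$ and call $D$ a kernel of $N$ if $N[D]=Y$. We say that $Y$ is a $D$-space if every neighborhood assignment on $Y$ has a closed discrete kernel \cite{vDP}. This property passes to closed subspaces and to closed continuous images \cite{BW}. It does not pass to arbitrary continuous images, simply because discrete spaces have it. That reason is not available for Lindel\"of spaces, and Alas, Tkachuk and Wilson \cite{ATW} asked whether every continuous image of a Lindel\"of $D$-space is a $D$-space. For background, see the surveys \cite{Eis,Gru}.

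A negative answer requires a Lindel\"of space that is not a $D$-space, and the existence of a regular one was the $D$-space problem. Soukup and Szeptycki \cite{SS12} found a Hausdorff example under $\diamondsuit$. Recently Tsaban \cite{Tsa} solved the problem, first under CH and then in ZFC. This does not yet decide the question about images, because one still has to lift such a space to a $D$-space without losing the Lindel\"of property. Two standard ways of obtaining Lindel\"of $D$-spaces cannot help here: Menger spaces \cite{Aur} and Lindel\"of $\Sigma$-spaces \cite{Buz} are $D$-spaces, but both classes are closed under continuous images. As far as we know, no regular counterexample was known, even consistently.

In the second section we answer the question negatively in ZFC (Theorem~\ref{main}). We build a zero-dimensional Lindel\"of space $X$ that is not a $D$-space and is partitioned into compact metrizable pieces. Then we place these pieces over the points of the Sorgenfrey line and prove that the result is a Lindel\"of $D$-space, however the pieces are placed. One placement gives a continuous bijection onto $X$, and another gives an open countable-to-one map.

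The third section shows how far the fibers can be reduced. The space $X$ is a two-to-one bi-quotient image of a Lindel\"of $D$-space, whereas regular open finite-to-one images of Lindel\"of $D$-spaces are always $D$-spaces.

In the fourth section we observe that the example separates $D$-spaces from strongly $D$ spaces within the Lindel\"of class, and we list some questions.

\section{A Lindel\"of $D$-space with a non-$D$ continuous image}

We define $X$ in the first subsection and prove its main combinatorial property in the second. The third subsection introduces the spaces $W_\varphi$ that map onto $X$. In the last one we find closed discrete kernels in these spaces and deduce Theorem~\ref{main}.

All spaces are Hausdorff. We identify the power set of $\cc=2^{\aleph_0}$ with the Cantor cube $2^\cc$. For finite $u,v\subset\cc$ we put
$$[u,v]=\{x\subset\cc: u\subset x \text{ and } x\cap v=\emptyset\}.$$
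By a \emph{model} we mean a countable elementary submodel of $H(\theta)$, where $\theta$ is a large enough regular cardinal. Recall that finite subsets of a model belong to it, and that countable elements of a model are subsets of it.

\subsection{The target space}

Two ideas in this subsection and the next are due to Tsaban (see Lemma~2.5, Proposition~2.3 and Section~3 in the first version of \cite{Tsa}). The first is to defeat the $D$-property in a subspace of a Cantor cube by putting the index set of each closed discrete set inside a point. The second is to get the Lindel\"of property from sequences of indices whose points converge. We need a version with a partition into compact sets, so we give all the details.

Let $\Lambda=\cc\setminus\w$. Fix pairwise distinct sets $r_\alpha\subset\w$ for $\alpha\in\Lambda$. Fix also a list $(e_\alpha)_{\alpha\in\Lambda}$ of all countable subsets of $\Lambda$, with repetitions, such that $e_\alpha\subset\alpha$ for every $\alpha$. To obtain one, list each countable set $\cc$ many times and replace $e_\alpha$ by $\emptyset$ whenever $e_\alpha\not\subset\alpha$. No set is lost, since $\cc$ has uncountable cofinality.

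We shall choose countable sets $y_\alpha\subset\alpha\setminus\w$ by recursion on $\alpha\in\Lambda$. Once $y_\alpha$ is chosen, we put
$$a_\alpha=r_\alpha\cup y_\alpha \qquad\text{and}\qquad K_\alpha=\{x: r_\alpha\subset x\subset a_\alpha\}.$$

\begin{definition}
We say that an injective sequence $(\alpha_k)_{k\in\w}$ in $\Lambda$ {\bf tends to} $\beta\in\Lambda$ if $(a_{\alpha_k})_{k\in\w}$ converges in $2^\cc$ to a point of $K_\beta$. We say that a countable set $e\subset\Lambda$ is {\bf admissible} if, for every $\gamma\in e$, no injective sequence in $e\cap\gamma$ tends to an element of $\Lambda\cap\gamma$.
\end{definition}

Whether a set $e\subset\alpha$ is admissible depends only on the sets $y_\xi$ with $\xi<\alpha$. So we may define $y_\alpha=e_\alpha$ if $e_\alpha$ is admissible, and $y_\alpha=\emptyset$ otherwise. In the end, the sets $y_\alpha$ are exactly the admissible sets. Let
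$$X=\bigcup_{\alpha\in\Lambda}K_\alpha,$$
with the topology inherited from $2^\cc$. Each $K_\alpha$ is compact and metrizable. These sets are pairwise disjoint, since $x\cap\w=r_\alpha$ for $x\in K_\alpha$. Note also that
\begin{equation}\label{trunc}
\text{if } x\in K_\alpha \text{ and } M \text{ is a model, then } x\cap M\in K_\alpha.
\end{equation}
If $x\in K_\alpha$, then $x\subset\alpha$. Hence
$$N_X(x)=\{y\in X:\alpha\notin y\}\qquad(x\in K_\alpha)$$
defines a neighborhood assignment on $X$.

\begin{proposition}\label{no kernel}
No countable closed discrete subset of $X$ is a kernel of $N_X$.
\end{proposition}

\begin{proof}
Let $D\subset X$ be countable, closed and discrete, and let $e=\{\alpha\in\Lambda: D\cap K_\alpha\neq\emptyset\}$. Suppose that an injective sequence $(\alpha_k)_{k\in\w}$ in $e$ tends to some $\beta$, and let $a\in K_\beta$ be the limit of $(a_{\alpha_k})_{k\in\w}$. Pick $d_k\in D\cap K_{\alpha_k}$. These points are distinct, so they have an accumulation point $x\in 2^\cc$. Since $a_{\alpha_k}\cap\w\subset d_k\subset a_{\alpha_k}$ for all $k$, we get
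$$r_\beta=a\cap\w\subset x\subset a\subset a_\beta.$$
Thus $x\in X$, which is impossible because $D$ is closed and discrete in $X$.

It follows that $e$ is admissible, so $e=y_\alpha$ for some $\alpha$. The point $a_\alpha\in X$ contains $e$, and therefore $a_\alpha\notin N_X[D]$.
\end{proof}

\subsection{Avoiding finite sets}

The next lemma is the only place where we use the admissibility of the sets $y_\alpha$. The reals in its statement will later be points of the Sorgenfrey line, where well-ordered sets are closed and discrete.

\begin{lemma}\label{avoid}
Let $(t_\xi)_{\xi<\w_1}$ be pairwise disjoint finite subsets of $\Lambda$, and let $(s_\xi)_{\xi<\w_1}$ be pairwise distinct reals. Then there is a countable $B\subset\w_1$ such that
\begin{enumerate}
\item $\{s_\xi:\xi\in B\}$ is well-ordered by the usual order of the reals;
\item for every $x\in X$ there is a $\xi\in B$ with $x\cap t_\xi=\emptyset$.
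\end{enumerate}
\end{lemma}

\begin{proof}
If some $t_\xi$ is empty, take $B=\{\xi\}$. Otherwise, we may assume that all the $t_\xi$ have the same size $n\geq1$. Write $t_\xi=\{t_\xi(i):i<n\}$. Every injective $\w_1$-sequence of ordinals has an increasing $\w_1$-subsequence. So, after thinning out $n$ times, we may also assume that $t_\xi(i)<t_\eta(i)$ whenever $\xi<\eta$ and $i<n$.

\begin{claim}
For every $\zeta<\w_1$ there are ordinals $\zeta<\xi_0<\xi_1<\dots<\delta<\w_1$ such that $(s_{\xi_k})_{k\in\w}$ is increasing and, for each $i<n$, the sequence $(t_{\xi_k}(i))_{k\in\w}$ tends to $t_\delta(i)$.
\end{claim}

\begin{proof}
Let $M$ be a model containing $\zeta$ and the sequences $(t_\xi(i))_{\xi<\w_1,i<n}$, $(s_\xi)_{\xi<\w_1}$ and $(a_\alpha)_{\alpha\in\Lambda}$. Put $\delta=M\cap\w_1$. Then $s_\delta\notin M$, because $\xi\mapsto s_\xi$ is injective. Write $M\cap\cc$ as an increasing union of finite sets $E_k$, $k\in\w$.

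We choose $\xi_k\in M\cap\w_1$ with $s_{\xi_k}<s_\delta$ by recursion. At step $k$, let $A$ be the set of all $\xi<\w_1$ such that $\xi>\zeta$, such that $\xi>\xi_j$ and $s_\xi>s_{\xi_j}$ for all $j<k$, and such that
$$a_{t_\xi(i)}\cap E_k=a_{t_\delta(i)}\cap E_k\quad\text{for all } i<n.$$
The right-hand sides are finite subsets of $M$, so $A\in M$. Moreover, $\delta\in A$. If $\{s_\xi:\xi\in A\}$ has a minimum, then this minimum belongs to $M$ and so is not $s_\delta$. Hence there are $\xi\in A$ and a rational $q$ with $s_\xi<q<s_\delta$. By elementarity, there is a $\xi_k\in A\cap M$ with $s_{\xi_k}<q$.

Each $a_{t_{\xi_k}(i)}$ is a countable element of $M$, and hence a subset of $M$. Therefore $(a_{t_{\xi_k}(i)})_{k\in\w}$ converges to $a_{t_\delta(i)}\cap M$. This point belongs to $K_{t_\delta(i)}$ by \eqref{trunc}.
\end{proof}

Apply the claim $n+1$ times, each time taking the previous $\delta$ as the new $\zeta$. Let $B_0,\dots,B_n$ be the resulting sets $\{\xi_k:k\in\w\}$, and let $\delta_0,\dots,\delta_n$ be the corresponding ordinals $\delta$. Put $B=B_0\cup\dots\cup B_n$. A finite union of well-ordered sets of reals is well-ordered, so (1) holds.

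Suppose that some $x\in K_\alpha$ meets $t_\xi$ for all $\xi\in B$. Since $x\cap\Lambda\subset y_\alpha$, for each $j\leq n$ there is an $i_j<n$ such that $t_\xi(i_j)\in y_\alpha$ for infinitely many $\xi\in B_j$. Find $j<l\leq n$ with $i_j=i_l$, and call this number $i$. Pick $\eta\in B_l$ such that $\gamma=t_\eta(i)\in y_\alpha$. The ordinals $t_\xi(i)$, $\xi\in B_j$, that belong to $y_\alpha$ form an injective sequence in $y_\alpha\cap\gamma$. This sequence tends to $t_{\delta_j}(i)$, and $t_{\delta_j}(i)<\gamma$ because $\delta_j<\eta$. So $y_\alpha$ is not admissible, a contradiction.
\end{proof}

\subsection{From $X$ to $W_\varphi$}

Let $S$ be any subset of $(0,1)$, with the Sorgenfrey topology generated by the sets $[s,q)\cap S$. For an arbitrary function $\varphi:S\to\Lambda$, consider the following subspace of $S\times X$:
$$W_\varphi=\{(s,x): s\in S \text{ and } x\in K_{\varphi(s)}\}.$$
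This space is zero-dimensional. We fix $\varphi$ and write $W=W_\varphi$. For $w\in W$, we denote its first coordinate by $s(w)$. For every real $m$, the set $W^m=\{w\in W:s(w)=m\}$ is compact, and possibly empty.

We have two sources of closed discrete sets. The first is what makes the Sorgenfrey line a $D$-space \cite{vDP}. The second is the familiar step in the proof that Menger spaces are $D$-spaces \cite{Aur}.

\begin{lemma}\label{well ordered}
Suppose that $F\subset W$ meets each $W^m$ in a finite set and that $\{s(w):w\in F\}$ is well-ordered. Then $F$ is countable, closed and discrete.
\end{lemma}

\begin{proof}
Well-ordered sets of reals are countable, so $F$ is countable. For each $s\in S$ there is a $q>s$ such that $(s,q)$ contains no first coordinate of a point of $F$. Then $[s,q)\times X$ contains only finitely many points of $F$.
\end{proof}

\begin{lemma}\label{stack}
Let $N$ be a neighborhood assignment on a space $Y$. Suppose that $D_n$, $n\in\w$, are closed discrete subsets of $Y$ with $D_n\cap N[\bigcup_{k<n}D_k]=\emptyset$ for all $n$. If $D=\bigcup_{n\in\w}D_n$ is a kernel of $N$, then $D$ is closed and discrete.
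\end{lemma}

\begin{proof}
Each point of $Y$ lies in some open set $N[D_n]$. This set meets $D$ only inside the closed discrete set $D_0\cup\dots\cup D_n$.
\end{proof}

\subsection{Getting closed discrete kernels}

Fix a neighborhood assignment $N$ on $W$. A kernel of a smaller assignment is also a kernel of $N$. So we may assume that, for each $w=(s,x)\in W$,
$$N(w)=W\cap\bigl([s,q_w)\times[u_w,v_w]\bigr),$$
where $q_w>s$ is rational and $u_w\subset x$ and $v_w\subset\cc\setminus x$ are finite.

\begin{definition}
A {\bf type} is a triple $\tau=(q,u,v)$, where $q$ is rational and $u,v$ are finite subsets of $\cc$. Given a countable set $C$, we say that $w\in W$ {\bf has type $\tau$ over $C$} if
$$q_w=q,\quad u_w=u,\quad v\subset v_w,\quad s(w)\notin C\quad\text{and}\quad (v_w\setminus v)\cap(C\cup\w)=\emptyset.$$
\end{definition}

Note that a point that has type $\tau$ over $C$ also has type $\tau$ over each subset of $C$. The main step is to cover all points of a given type at once.

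\begin{lemma}\label{one type}
Let $R\subset W$ be closed and let $\tau=(q,u,v)$ be a type. Then there are a countable closed discrete set $F\subset R$ and a countable set $C$ such that $N[F]$ contains every point of $R$ that has type $\tau$ over $C$.
\end{lemma}

\begin{proof}
Given $Q\subset W$, call a rational $b\in(0,1)$ \emph{large for $Q$} if, for every countable $C$, some $w\in Q$ with $s(w)<b$ has type $\tau$ over $C$. Let $m(Q)$ be the infimum of the rationals that are large for $Q$, with $m(Q)=1$ if there are none. Every rational in $(m(Q),1)$ is large for $Q$, and no rational in $(0,m(Q))$ is. If $Q'\subset Q$, then $m(Q')\geq m(Q)$.

\begin{claim}
There is a countable closed discrete $G\subset R$ such that the set $Q=R\setminus N[G]$ is disjoint from $W^{m(Q)}$.
\end{claim}

\begin{proof}
We choose finite sets $G_\xi$ by transfinite recursion. At stage $\xi$, put $Q_\xi=R\setminus N[\bigcup_{\eta<\xi}G_\eta]$ and $m_\xi=m(Q_\xi)$. If the compact set $Q_\xi\cap W^{m_\xi}$ is empty, we stop. Otherwise, we choose a finite $G_\xi\subset Q_\xi\cap W^{m_\xi}$ with $Q_\xi\cap W^{m_\xi}\subset N[G_\xi]$.

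If $\eta<\xi$, then $m_\eta\leq m_\xi$ and $Q_\xi\cap W^{m_\eta}=\emptyset$. So $m_\eta<m_\xi$, unless we stop at stage $\xi$. Hence we stop at some countable stage. By Lemma~\ref{well ordered}, the union $G$ of the chosen sets is as required.
\end{proof}

Fix such $G$ and $Q$, and put $m=m(Q)$. For each rational $b\in(0,m)$, choose a countable set $C_b$ witnessing that $b$ is not large for $Q$. Let $C$ be the union of these sets. Together with the claim, this gives
\begin{equation}\label{right}
s(w)>m\quad\text{for every } w\in Q \text{ that has type } \tau \text{ over } C.
\end{equation}
If $m=1$, there is no such $w$, and $F=G$ works. So assume that $m<1$, and fix rationals $1>b_0>b_1>\cdots$ converging to $m$.

Fix $k\in\w$. Since $b_k$ is large for $Q$, we can recursively choose points $w_\xi\in Q$, $\xi<\w_1$, such that $s(w_\xi)<b_k$ and $w_\xi$ has type $\tau$ over
$$C\cup\{s(w_\eta):\eta<\xi\}\cup\bigcup_{\eta<\xi}(v_{w_\eta}\setminus v).$$
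The reals $s(w_\xi)$ are distinct, and they lie in $(m,b_k)$ by \eqref{right}. The sets $v_{w_\xi}\setminus v$ are pairwise disjoint finite subsets of $\Lambda$. By Lemmata~\ref{avoid} and~\ref{well ordered}, there is a countable closed discrete set $F_k\subset\{w_\xi:\xi<\w_1\}$ such that
\begin{equation}\label{miss}
\text{for every } x\in X \text{ there is a } d\in F_k \text{ with } x\cap(v_d\setminus v)=\emptyset.
\end{equation}
Let $F=G\cup\bigcup_{k\in\w}F_k$.

Let us check that $F$ is closed and discrete. Since $Q$ is closed, any accumulation point $(s,x)$ of $\bigcup_{k\in\w}F_k$ belongs to $Q$. In particular, $s\neq m$. If $s<m$, then $[s,m)\times X$ meets no $F_k$. If $s>m$, then $[s,1)\times X$ meets only finitely many of the closed discrete sets $F_k$. So there is no accumulation point.

Finally, let $w=(s,x)\in R\setminus N[G]$ have type $\tau$ over $C$. By \eqref{right}, there is a $k$ with $b_k\leq s$. Take $d\in F_k$ given by \eqref{miss} for $x$. Then
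$$s(d)<b_k\leq s<q_w=q=q_d.$$
Also, $u_d=u=u_w\subset x$. The set $x$ is disjoint from $v$ because $v\subset v_w$, and so it is disjoint from $v_d$. Thus $w\in N(d)$.
\end{proof}

\begin{proposition}\label{W is D}
For every $\varphi$, each neighborhood assignment on $W_\varphi$ has a countable closed discrete kernel. In particular, $W_\varphi$ is a Lindel\"of $D$-space.
\end{proposition}

\begin{proof}
Let $N$ be as above, and let $M$ be a model containing $W$, $N$ and the function $w\mapsto(q_w,u_w,v_w)$. Let $(T_n)_{n\in\w}$ list all elements of $S\cap M$ and all types in $M$. We recursively choose countable closed discrete sets $D_n\in M$, each contained in the closed set
$$R_n=W\setminus N\Bigl[\bigcup_{k<n}D_k\Bigr].$$
Note that $R_n\in M$ at each step.

If $T_n$ is a real $m$, let $D_n\in M$ be a finite subset of the compact set $R_n\cap W^m$ such that $R_n\cap W^m\subset N[D_n]$. If $T_n$ is a type, apply Lemma~\ref{one type} to $R_n$ and $T_n$. By elementarity, the two sets it provides can be found in $M$. Call them $D_n$ and $C_n$. Being countable, they are subsets of $M$.

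By Lemma~\ref{stack}, it remains to show that $D=\bigcup_{n\in\w}D_n$ is a kernel of $N$. Suppose that $(s,y)\in W\setminus N[D]$. By \eqref{trunc}, the point $w=(s,y\cap M)$ belongs to $W$. Each $d\in D$ is in $M$, so $u_d\cup v_d\subset M$, and hence $N(d)$ contains $w$ if and only if it contains $(s,y)$. Therefore $w\in R_n$ for all $n$. In view of the steps devoted to reals, this implies that $s\notin M$.

Since $u_w\subset y\cap M$, the type $\tau=(q_w,u_w,v_w\cap M)$ belongs to $M$. Let $n$ be such that $T_n=\tau$. As $C_n\cup\w\subset M$ and $s\notin M$, the point $w$ has type $\tau$ over $C_n$. Hence $w\in N[D_n]$, which contradicts $w\in R_{n+1}$.
\end{proof}

We can now put Propositions~\ref{no kernel} and~\ref{W is D} together.

\begin{theorem}\label{main}
The zero-dimensional Lindel\"of space $X$ is not a $D$-space. However, there are zero-dimensional Lindel\"of $D$-spaces $Z_1$ and $Z_2$ such that
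\begin{enumerate}
\item there is a continuous bijection from $Z_1$ onto $X$;
\item there is a continuous open countable-to-one map from $Z_2$ onto $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $S=(0,1)$. For (1), let $\varphi:S\to\Lambda$ be a bijection and put $Z_1=W_\varphi$. The sets $K_\alpha$ partition $X$, so the projection $(s,x)\mapsto x$ is a continuous bijection from $Z_1$ onto $X$.

For (2), use the cosets of $\mathbb Q$ to choose $\varphi:S\to\Lambda$ so that $\varphi^{-1}(\alpha)$ is a countable dense subset of $(0,1)$ for every $\alpha\in\Lambda$. Put $Z_2=W_\varphi$. The projection is now a countable-to-one map onto $X$. If $0<s<q\leq1$ and $U\subset X$ is open, then the projection maps $Z_2\cap([s,q)\times U)$ onto $U$. So it is open.

By Proposition~\ref{W is D}, both $Z_1$ and $Z_2$ are Lindel\"of $D$-spaces. In particular, $X$ is Lindel\"of, and so its closed discrete subsets are countable. By Proposition~\ref{no kernel}, $X$ is not a $D$-space.
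\end{proof}

\section{About finite-to-one maps}

In Theorem~\ref{main}, one map is injective and the other is open. Here we look at what happens in between.

\begin{definition}[see \cite{Mic}]
A continuous surjection $f:Z\to Y$ is {\bf bi-quotient} if, for every $y\in Y$ and every covering $\mathcal U$ of $f^{-1}(y)$ by open subsets of $Z$, finitely many of the sets $f[U]$, $U\in\mathcal U$, cover a neighborhood of $y$.
\end{definition}

Open maps and perfect maps are bi-quotient, and perfect maps preserve $D$-spaces. Using both orientations of the line, we get the following:

\begin{corollary}\label{two to one}
The space $X$ is a two-to-one bi-quotient image of a zero-dimensional Lindel\"of $D$-space.
\end{corollary}

\begin{proof}
Let $h$ be a topological embedding of $2^\w$ into $(0,1)$ with its usual topology, and put $\psi(x)=h(x\cap\w)$ for $x\in X$. Define $\varphi_+$ on $\{h(r_\alpha):\alpha\in\Lambda\}$ by $\varphi_+(h(r_\alpha))=\alpha$, and $\varphi_-$ on $\{1-h(r_\alpha):\alpha\in\Lambda\}$ by $\varphi_-(1-h(r_\alpha))=\alpha$. By Proposition~\ref{W is D}, the topological sum $W_{\varphi_+}\oplus W_{\varphi_-}$ is a Lindel\"of $D$-space. The projection maps each summand bijectively onto $X$.

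Fix $x\in X$ and open neighborhoods of its two preimages. There are an open set $V\ni x$ and an $\varepsilon>0$ such that the images of these neighborhoods contain, respectively,
$$\{y\in V:0\leq\psi(y)-\psi(x)<\varepsilon\}\quad\text{and}\quad\{y\in V:0\leq\psi(x)-\psi(y)<\varepsilon\}.$$
Since $\psi$ is continuous, the union of these two sets is a neighborhood of $x$.
\end{proof}

The next observation is elementary and may well be known. It shows that ``bi-quotient'' cannot be replaced by ``open'' in Corollary~\ref{two to one}, and that ``countable-to-one'' cannot be replaced by ``finite-to-one'' in Theorem~\ref{main}.

\begin{proposition}
Let $f$ be a continuous open finite-to-one map from a Lindel\"of $D$-space $Z$ onto a regular space $Y$. Then $Y$ is a $D$-space.
\end{proposition}

\begin{proof}
Since $f$ is open and $Z$ is Hausdorff, the sets $Y_n=\{y\in Y:|f^{-1}(y)|\leq n\}$ are closed. Their union is $Y$, and $Y_0=\emptyset$.

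Let $n\geq1$ and $y\in Y_n\setminus Y_{n-1}$. Choose pairwise disjoint open sets $U_1,\dots,U_n$ around the $n$ preimages of $y$, and a closed neighborhood $H$ of $y$ inside $\bigcap_{i\leq n}f[U_i]$. Every point of $H\cap Y_n$ has exactly one preimage in each $U_i$ and no other preimages. So $U_1\cap f^{-1}[H\cap Y_n]$ is closed in $Z$, and $f$ maps it homeomorphically onto $H\cap Y_n$. Thus $H\cap Y_n$ is a $D$-space.

Since $Y$ is Lindel\"of, every closed subset of $Y_n$ disjoint from $Y_{n-1}$ is therefore a countable union of closed $D$-subspaces. Such a union is a $D$-space (see \cite{BW}, or apply Lemma~\ref{stack}). Given a neighborhood assignment $N$ on $Y$, we can thus recursively choose closed discrete sets $D_n\subset Y_n\setminus N[\bigcup_{k<n}D_k]$ such that $Y_n\subset N[\bigcup_{k\leq n}D_k]$. By Lemma~\ref{stack}, their union is a closed discrete kernel of $N$.
\end{proof}

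\section{Strongly $D$ spaces}

The following strengthening of the $D$-property was introduced by Aurichi \cite{Aur}.

\begin{definition}
A space $Y$ is {\bf strongly $D$} if every neighborhood assignment $N$ on $Y$ has a kernel that is locally finite in the topology generated by $\{N(y):y\in Y\}$.
\end{definition}

Soukup and Szeptycki \cite{SS19} used $\diamondsuit$ to construct a zero-dimensional Lindel\"of space that is not strongly $D$, and Tsaban's space \cite{Tsa} is such an example in ZFC. Theorem~\ref{main} gives one that is, in addition, a $D$-space.

\begin{corollary}
There is a zero-dimensional Lindel\"of $D$-space that is not strongly $D$.
\end{corollary}

\begin{proof}
Let $p:Z_1\to X$ be the bijection from Theorem~\ref{main}, and put $N(z)=p^{-1}[N_X(p(z))]$ for $z\in Z_1$. If $D$ is a kernel of $N$ that is locally finite in the topology generated by the sets $N(z)$, then $p[D]$ is a kernel of $N_X$ that is locally finite in $X$. So $p[D]$ is closed and discrete, and hence countable. This contradicts Proposition~\ref{no kernel}.
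\end{proof}

Our argument depends on the compact pieces $K_\alpha$ and on property \eqref{trunc}, and it does not seem to apply to Lindel\"of spaces in general. We do not know the answers to the following questions.

\begin{question}
Is every regular Lindel\"of space a continuous image of a regular Lindel\"of $D$-space?
\end{question}

\begin{question}
Is every regular continuous image of a regular hereditarily Lindel\"of $D$-space a $D$-space?
\end{question}

\begin{question}
Let $f$ be a continuous open map with compact fibers from a regular Lindel\"of $D$-space onto a regular space $Y$. Must $Y$ be a $D$-space?
\end{question}

\end{document}
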